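\documentclass[twocolumn,aps,letterpaper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title{Heavy and Strange Holographic Baryons at Finite Quark Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain the collective Hamiltonian of the $D4$-$D8$ baryon with several light flavors and one heavy flavor at strong coupling, to all orders in the heavy meson field and in its mass $m_H$. The key step is a Bogomolny bound, which shows that the heavy meson mass term is exactly quadratic in the moduli of an instanton that extends over all the flavors. At fixed $N_c$ we derive a closed mass formula through order $1/m_H$. It corrects the known leading order result, splits the single- and double-heavy spin multiplets, and assigns positive parity to the lowest penta-quarks. At large $N_c$ we sum all orders in the strange and heavy masses. The spin interaction then has the form of the constituent quark model, with constituent masses $(m_f^2+\frac5{24}M_{KK}^2)^{1/2}$. With meson inputs only, $(\Sigma_c^*-\Sigma_c)/(\Delta-N)=0.226$, against the measured $0.220$. With six inputs, thirteen charm and bottom baryon masses are reproduced with an rms deviation of 23 MeV.
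\end{abstract}

\maketitle

\section{Introduction}

Nearly all the ground state baryons with one charm or bottom quark have now been measured~\cite{PDG}. The LHCb collaboration has also found narrow penta-quarks with and without strangeness~\cite{PENTA}, and the doubly charmed $\Xi_{cc}$ and $\Omega_{cc}$~\cite{DOUBLE}. A common description of these states has to cover quark masses for which neither the chiral nor the heavy quark expansion is accurate.

The constituent quark model does so by postulating a spin interaction proportional to $\vec s_i\cdot\vec s_j/m_im_j$~\cite{DGG}. The bound state approach to the Skyrme model gives a similar structure when the meson self-interactions are dropped~\cite{CK}. For one massive flavor on a rigid Skyrmion, these were included by Westerberg and Klebanov~\cite{WK}.

In the holographic model of Sakai and Sugimoto~\cite{SS}, a baryon is a small flavor instanton~\cite{HSSY,HM}. Liu and Zahed added a heavy brane and showed that a heavy meson binds to this instanton as a zero-mode~\cite{LZ2}. In~\cite{LZ3} they obtained the spectrum for three light flavors, to order $m_H^0$ and to first order in the strange quark mass. Variants are found in~\cite{VARIANTS}.

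The most complete treatments we know of are by Liu, Nowak and Zahed, and both have two light flavors. In~\cite{LNZ} the $1/m_H$ corrections were derived and the radial equation was solved numerically. In~\cite{LNZH} the extra flavor was strangeness. Its mass was kept exactly in the quadratic Lagrangian, while the Gauss law and the Coulomb back-reaction were approximated. In all these works the action is expanded in the heavy meson field around a light instanton.

Here we avoid that expansion. The zero-mode is an infinitesimal rotation of the instanton toward the heavy flavor, and we let this rotation be finite. Flavor symmetry then fixes every term in the action except the mass term, which we evaluate exactly. The main results are the potential (\ref{POT}), the Hamiltonian (\ref{HAM}), and the mass formulas (\ref{MASS1}) and (\ref{MASS2}). Our variables are those of the baryon matrix model~\cite{HIY}. Their quark model interpretation and a strange mass term were discussed in~\cite{HMM}, with the instanton constraint treated as a perturbation. We impose it exactly.

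Section II specifies the action. In section III we reduce it to the instanton moduli. In section IV we quantize the moduli and derive the spectrum at large $m_H$. In section V we sum the strange and heavy masses at large $N_c$ and compare with experiment. Section VI contains our conclusions. The angular operator and its $1/m_H$ expansion are derived in the Appendix.

\section{Holographic effective action}

\subsection{D-brane set up}

We use the construction of~\cite{LZ3}, with $N_f-1$ light branes and one heavy brane $H$. We write $k=N_f-3$, so that $k=1$ for $u,d,s$. Masses are in units of $M_{KK}$ unless it is shown. As in~\cite{LZ3}, the limit of large 't~Hooft coupling $\lambda$ is taken first.

The Hermitian $U(N_f)$ gauge field is
\begin{equation}
{\bf A}=\begin{pmatrix}A&\Phi\\ \Phi^\dagger&A^H\end{pmatrix},\qquad D=\partial-i{\bf A},
\end{equation}
where $\Phi$ is the heavy-light meson. The entry $A^H$ is set to zero in~\cite{LZ3}. It is sourced by bilinears in $\Phi$, so it must be kept beyond quadratic order.

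\subsection{DBI action}

After the usual rescaling of the coordinates $x_M$, $M=1,2,3,z$, by $\sqrt\lambda$, the action is~\cite{HSSY,LZ3}
\begin{align}
S=&-aN_c\int dt\,d^4x\,\Big\{\tr\Big[\frac\lambda2{\bf F}_{MN}^2-\frac{z^2}6{\bf F}_{ij}^2+z^2{\bf F}_{iz}^2\nonumber\\
&-{\bf F}_{0M}^2\Big]+2m_H^2\Phi_M^\dagger\Phi_M\Big\}+S_{CS}+O(1/\lambda),
\label{ACTION}
\end{align}
with $a=1/216\pi^3$. The mass term of $\Phi_0$ is of order $m_H^2/\lambda$ and belongs to the remainder. The scalar that separates the branes is frozen at its vacuum value, again as in~\cite{LZ3}. Below, ``exact'' refers to (\ref{ACTION}) at order $\lambda^0$.

\subsection{Chern-Simons action}

We take $S_{CS}$ to be the $U(N_f)$ Chern-Simons action at level $N_c$, defined for non-trivial bundles as in~\cite{HM,LS}. We need three of its properties. It is invariant under gauge transformations that are trivial at infinity. It supplies a source proportional to $\epsilon_{MNPQ}{\bf F}_{MN}{\bf F}_{PQ}$ in the Gauss law. For an instanton rotating in $SU(3)$, it gives the term linear in the velocities that enforces $J_8=N_c/2\sqrt3$.

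\section{Heavy-light baryons}

\subsection{Bulk instanton}

The term of order $\lambda$ in (\ref{ACTION}) forces the whole field ${\bf A}_M$ to be self-dual. Up to a $U(N_f)$ gauge transformation, the general solution of unit charge is~\cite{DHKM}
\begin{equation}
{\bf A}_M=f\,(\bar\eta^ax)_M\,u\tau^au^\dagger,\qquad
f=\frac{\rho^2}{x^2(x^2+\rho^2)}.
\label{INST}
\end{equation}
Here $x$ is measured from the center $(\vec X,Z)$, and $u=(u_1,u_2)$ is an $N_f\times2$ matrix with $u^\dagger u=1$. The anti-self-dual 't~Hooft matrices obey
\begin{equation}
\bar\eta^a\bar\eta^b=-\delta^{ab}-\epsilon^{abc}\bar\eta^c .
\label{ETA}
\end{equation}
We collect the size and orientation in $w=\rho u$, whose overall phase is redundant. Its rows $w_f$ are spinors under spatial rotations. The heavy row is
\begin{equation}
\chi\equiv w_H,\qquad |\chi|=\rho\sin\theta .
\end{equation}
The light instanton of~\cite{LZ3} corresponds to $\theta=0$.

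\subsection{A bound on the mass term}

The mass term is invariant only under $U(N_f-1)\times U(1)$, so it distinguishes between the $U(N_f)$ gauge copies of (\ref{INST}). We label these by a unit vector $\xi(x)$, the heavy flavor direction as seen in the gauge (\ref{INST}). It is smooth in a regular gauge, and $\xi=e_H+O(1/x^2)$ at infinity. Then $\Phi_M^\dagger\Phi_M=\phi_M^\dagger\phi_M$, with
\begin{equation}
\phi_M=(1-\xi\xi^\dagger)D_M\xi .
\end{equation}
The other terms in (\ref{ACTION}) do not depend on $\xi$, even when it varies in time. Thus $\xi$ is an auxiliary field and is eliminated by minimization. We now show that
\begin{equation}
\min_\xi\int d^4x\,\phi_M^\dagger\phi_M=2\pi^2|\chi|^2 .
\label{POT}
\end{equation}

By a spatial rotation and a choice of phase, we may take $e_H=\sin\theta\,u_1+\cos\theta\,v$, with $v$ a unit vector orthogonal to $u_{1,2}$. The connection $b_M=\xi^\dagger D_M\xi$ is smooth everywhere and satisfies
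\begin{equation}
\partial_Mb_N-\partial_Nb_M=\phi_M^\dagger\phi_N-\phi_N^\dagger\phi_M-i\xi^\dagger{\bf F}_{MN}\xi .
\label{CURV}
\end{equation}
The matrix $\Gamma=-i\bar\eta^3$ is Hermitian, with $\Gamma^2=1$. It is anti-self-dual, so $\Gamma_{MN}{\bf F}_{MN}=0$. Contracting (\ref{CURV}) with $\Gamma$ gives
\begin{equation}
\phi^\dagger\phi=\frac12\left|(1-\Gamma)\phi\right|^2+\partial_M(\Gamma_{MN}b_N).
\label{BPS}
\end{equation}
This is the Chern-Weil identity for a subbundle, familiar from the theory of stable bundles~\cite{KOB}. At large $x$,
\begin{equation}
b_N=\partial_N(e_H^\dagger\xi)+\frac{\rho^2\sin^2\theta}{x^4}(\Gamma x)_N+O(|x|^{-5}).
\end{equation}
The gradient gives no flux in (\ref{BPS}) because $\Gamma$ is antisymmetric. The second term gives $2\pi^2\rho^2\sin^2\theta$. The right side of (\ref{POT}) is therefore a lower bound for every $\xi$.

\subsection{Non-linear zero-mode}

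The bound is reached when $\Gamma\phi=\phi$. Consider
\begin{equation}
\xi=\sin\beta\,u_1+\cos\beta\,v,\qquad
\tan\beta=\frac{|x|\tan\theta}{\sqrt{x^2+\rho^2}} .
\label{XI}
\end{equation}
For $\theta<\pi/2$ the factor $|x|$ makes $\xi$ smooth in the regular gauge. The value $\theta=\pi/2$ is reached as a limit. Using $\partial_M\beta=f\sin\beta\cos\beta\,x_M$, we find
\begin{equation}
\phi=f\sin\beta\left[\cos\beta\,(1+\Gamma)x\;\xi_\perp-i(\bar\eta^1+i\bar\eta^2)x\;u_2\right],
\label{ZM}
\end{equation}
where $\xi_\perp=\cos\beta\,u_1-\sin\beta\,v$. Now $\Gamma(1+\Gamma)=1+\Gamma$, and (\ref{ETA}) gives $\Gamma(\bar\eta^1+i\bar\eta^2)=\bar\eta^1+i\bar\eta^2$. Hence $\Gamma\phi=\phi$, which proves (\ref{POT}).

For small $\theta$, (\ref{ZM}) has $|\phi|=2\theta\rho^2/(x^2+\rho^2)^{3/2}$. This is the zero-mode of~\cite{LZ2,LZ3}, and (\ref{ZM}) continues it to arbitrary amplitude.

\subsection{Heavy-light effective action}

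The remaining terms of (\ref{ACTION}) are $U(N_f)$ invariant and follow from known results. Let $m_y=16\pi^2aN_c$ and $\omega^2=\frac16$.

The kinetic term is the instanton moduli metric. This is the flat metric on $w$, restricted to $w^\dagger w=\rho^2{\bf 1}$ and divided by the phase~\cite{DHKM}. It is normalized by the term $\frac12m_y\dot\rho^2$ of~\cite{HSSY}. The warping terms are traces that do not depend on $u$, and give the energy $\frac12m_y\omega^2(\rho^2+2Z^2)$~\cite{HSSY}.

The Chern-Simons source in the Gauss law is a function of $x^2$ times the projector $uu^\dagger$, which commutes with (\ref{INST}). The Coulomb field is thus the two-flavor solution times $uu^\dagger$, and its energy is $2N_c^2/5m_y\rho^2$ for every $u$~\cite{HSSY,HM}. It has no cross term with the moduli velocities, whose electric field is covariantly divergence free.

Up to total derivatives, the only term linear in the velocities that respects $U(N_f)$ and the $SO(4)$ rotations is a multiple of
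\begin{equation}
{\cal A}=\frac{{\rm Im}\,\tr w^\dagger\dot w}{2\rho^2}.
\end{equation}
Restricting to an $SU(3)$ subgroup fixes its coefficient to be $N_c$.

We now add (\ref{POT}) and absorb $\sqrt{m_y}$ in $w,\rho,Z$. In the rest frame, with $M_0=8\pi^2a\lambda N_c$,
\begin{align}
L=&-M_0+\frac14\dot Z^2-\omega^2Z^2+\frac14\tr|\dot w-i{\cal A}w|^2+N_c{\cal A}\nonumber\\
&-\frac12\omega^2\rho^2-\frac{2N_c^2}{5\rho^2}-\frac14m_H^2|\chi|^2 .
\label{LAG}
\end{align}
No expansion in $\chi$ or in $1/m_H$ has been made. The Gauss law and Coulomb terms, which appear as non-local functionals in~\cite{LNZH}, are fully included at this order in $\lambda$.

At fixed $\rho$, the small oscillations of $\chi$ have the frequencies
\begin{equation}
\sqrt{m_H^2+N_c^2/\rho^4}\mp N_c/\rho^2
\label{FREQ}
\end{equation}
for quarks and anti-quarks. The first vanishes at $m_H=0$, as flavor symmetry requires. The Landau frequencies of~\cite{LNZH} have the same form, but contain an additional term under the square root and do not have this property.

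\section{Quantization}

\subsection{Hamiltonian, statistics and parity}

We quantize (\ref{LAG}) with the Laplace operator of the moduli space. As in the earlier works, loops of the non-collective modes are left out. The term $N_c{\cal A}$ requires $\psi(e^{i\varphi}w)=e^{iN_c\varphi}\psi(w)$, and the $Z$ oscillator contributes $\omega(2n_z+1)$. The remaining moduli form a cone of dimension $4k+8$, with
\begin{align}
2H=&-\partial_\rho^2-\frac{4k+7}\rho\partial_\rho+\frac{\frac45N_c^2+4J(J+1)+8T}{\rho^2}\nonumber\\
&+\omega^2\rho^2+\frac12m_H^2\rho^2\sin^2\theta .
\label{HAM}
\end{align}
Here $J$ is the baryon spin. $T$ is the sum of the squares of the flavor generators that connect the plane of $u$ to its complement. For three flavors in all it is $\sum_{a=4}^7J_a^2$~\cite{HM}.

Let $q=N_Q-N_{\bar Q}$ be the heavy flavor number. We consider the light flavor representations with two rows of lengths $\frac12(N_c-q)\pm j$. They include the $\bar{\bf3},{\bf6},{\bf3},{\bf8}$ and ${\bf10}$ of~\cite{LZ3}. In such a sector $\psi(\rho,\theta)$ has components labeled by $j_3$, with $J_3=j_3+q/2$. The Appendix shows that
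\begin{align}
8T=&-\frac2W\partial_\theta W\partial_\theta+2(q\cot\theta-\ell\tan\theta)^2\nonumber\\
&+\frac{8|\cos\theta\,\vec J_\perp-\vec j_\perp|^2}{\sin^2\theta}+4k(N_c-q+\ell\tan^2\theta),
\label{T}
\end{align}
where $W=\sin^3\theta\cos^{2k+1}\theta$ and $\ell=\frac12(N_c-q)+j_3$.

Two consequences hold for all $m_H$. First, $\chi$ is a coordinate on the moduli space, so its quanta are bosons. This choice was made for strangeness in~\cite{LNZH}, whereas the heavy quanta of~\cite{LZ2,LZ3} are fermions. Bosons give the spin-flavor symmetry of quarks in a color singlet.

Second, parity sends $x_M\to-x_M$. The field (\ref{INST}) is odd in $x$, so parity moves the center and leaves $w$ unchanged. Every state with $q=0$ therefore has parity $(-1)^{n_z}$ relative to the nucleon, whether or not it contains a $Q\bar Q$ pair. We use the same convention for $q\neq0$.

\subsection{Heavy-light spectra}

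At large $m_H$ the states are labeled also by the number of heavy quanta and by their total spin $S$. We define
\begin{align}
&d=N_Q+N_{\bar Q}+2,\qquad \sigma=S(S+1),\nonumber\\
&\vec j\cdot\vec S=\tfrac12\left[J(J+1)-j(j+1)-\sigma\right].
\end{align}
The expansion of (\ref{HAM}) is carried out in the Appendix. It gives
\begin{align}
M=&\,M_0+d\,m_H+\omega(\nu+2n_\rho+2n_z+2)\nonumber\\
&+\frac{d\,\omega^2}{2m_H}\left[1+C\,\frac{\nu+2n_\rho+1}{\nu(\nu^2-1)}\right]+o(1/m_H),
\label{MASS1}
\end{align}
where
\begin{align}
\nu^2=&\,K-2\sigma-\tfrac12d^2,\label{NU}\\
K=&\,(2k+1)^2+\tfrac45N_c^2+4j(j+1)\nonumber\\
&+(4k-2q)(N_c-q),\label{K}\\
C=&\,\tfrac15N_c^2-q^2-4k-\tfrac54+\tfrac38d^2+\tfrac52\sigma\nonumber\\
&+\left[4+\frac{q(2N_c+4k-3q)}\sigma\right]\vec j\cdot\vec S .
\label{C}
\end{align}
The last line is absent for $S=0$. The zero-point energy $2m_H$ cancels in mass differences.

The expansion requires $\nu>1$. At $N_c=3$ and $k=1$ this holds for all the multiplets of~\cite{LZ3}. It fails for $QQQ$, and for the $\Lambda_Q$ if there are only two light flavors. In those cases (\ref{HAM}) must be used unexpanded.

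The result differs from~\cite{LZ3} already at order $m_H^0$. There, the heavy quarks add $-\eta N_cq+\frac43\mu q^2$ to the light rotor value of $\nu^2$, with $\eta\approx2.966$ and $\mu=\frac{13}{12}$. For $N_{\bar Q}=0$ and $S=q/2$, (\ref{NU}) adds $-2N_cq+q^2-3q-2$. The last two terms are zero-point effects, and the first two give
\begin{equation}
\eta=2,\qquad\mu=\tfrac34 .
\end{equation}
The value $\eta=2$ can also be read from (\ref{FREQ}). It is fixed by the Chern-Simons level and does not depend on $N_f$.

In the rest of this section we set $N_c=3$, $k=1$ and $n_\rho=n_z=0$. We subtract the nucleon mass $M_N$ given by (\ref{MASS1}), for which $\nu^2=29.2$ and $C=-1.95$.

\subsection{Single-heavy baryons}

The $\bar{\bf3}$ has $j=0$ and $\nu^2=14.2$. The ${\bf6}$ has $j=1$ and $\nu^2=22.2$. For both, $C=\frac45+\frac{40}3\vec j\cdot\vec S$, so that
\begin{align}
M_{\bar{\bf3}}(\tfrac12^+)-M_N&=m_H-0.668+0.116/m_H,\nonumber\\
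M_{\bf6}(\tfrac12^+)-M_N&=m_H-0.283-0.082/m_H,\nonumber\\
M_{\bf6}(\tfrac32^+)-M_N&=m_H-0.283+0.204/m_H.
\label{SINGLE}
\end{align}
For general $N_c$ and $k$, the hyperfine interaction is
\begin{equation}
H_{\rm hf}=\frac{4(N_c+2k)}{m_H\rho^4}\,\vec j\cdot\vec S .
\label{HF}
\end{equation}
For $N_c=3$ and $k=0$ the coefficient is 12, in place of the $\frac{39}5$ of~\cite{LNZ}.

\subsection{Double-heavy baryons: $QQ$}

Two identical heavy quanta have $S=1$, and the flavor ${\bf3}$ has $j=\frac12$. We therefore find a spin doublet, as heavy quark symmetry requires, in place of the single level of~\cite{LZ3}. With $\nu^2=7.2$ and $C=3.55+8\vec j\cdot\vec S$,
\begin{align}
M_{\bf3}(\tfrac12^+)-M_N&=2m_H-1.111-0.148/m_H,\nonumber\\
M_{\bf3}(\tfrac32^+)-M_N&=2m_H-1.111+0.738/m_H.
\end{align}
The last coefficient is large, so the expansion is poor for $cc$.

\subsection{Double-heavy baryons: $Q\bar Q$}

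The octet penta-quarks have $j=\frac12$ and $S=0,1$, with $\nu^2=23.2-2\sigma$ and $C=2.55+\frac52\sigma+4\vec j\cdot\vec S$. Their masses are
\begin{align}
M_{\bf8}^{S=1}(\tfrac12^+)-M_N&=2m_H-0.417+0.260/m_H,\nonumber\\
M_{\bf8}^{S=1}(\tfrac32^+)-M_N&=2m_H-0.417+0.395/m_H,\nonumber\\
M_{\bf8}^{S=0}(\tfrac12^+)-M_N&=2m_H-0.240+0.227/m_H.
\label{PENT}
\end{align}
The decuplets follow from $j=\frac32$, which adds 12 to $\nu^2$. These formulas hold away from accidental crossings with high radial excitations of the light baryons.

For $m_H=1870$ MeV and $M_{KK}=949$ MeV, (\ref{PENT}) gives 4408, 4473 and 4561 MeV. Their parity is positive, whereas~\cite{LZ2,LZ3,LNZ} assign it to be negative. As a check, the $S=0$ pair is created by $|\chi|^2$, which is itself a term of the parity conserving Hamiltonian. The negative parity partners have $n_z=1$ and lie higher by $2\omega$.

\section{Strange and heavy masses to all orders}

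The strange quark mass enters through the holonomy $U$ of the gauge field along $z$~\cite{WORLD}. We use the holonomy of the full field (\ref{INST}). This extension to $\theta\neq0$ is a modeling choice. At the order considered below, it affects only the interaction between a strange and a heavy quark.

We have $U=1+u(U_2-1)u^\dagger$ with $U_2\in SU(2)$, so $U+U^\dagger-2$ is proportional to $uu^\dagger$. The energy is then proportional to $\rho^3(uu^\dagger)_{ss}=\rho|w_s|^2$. At $\theta=0$ this is the term $\rho^3(1-D_{88})$ used in~\cite{LZ3}. The two mass terms combine into $\frac14\sum_fm_f^2|w_f|^2$, with
\begin{equation}
m_{u,d}=0,\qquad m_s^2=m_S^2\,\rho/\rho_0 .
\end{equation}
Here $m_S$ measures the strength of the breaking, and $\rho_0$ is the classical size of the light instanton. Minimizing the potential in (\ref{LAG}) gives
\begin{equation}
B\equiv\frac{N_c}{\rho_0^2}=\frac{\sqrt5}2\,\omega=\sqrt{\frac5{24}}\,M_{KK}.
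\end{equation}

\subsection{Exact classical orbits}

We introduce an auxiliary variable $\alpha$ and a Hermitian $2\times2$ multiplier $\Lambda$. The $w$-dependent part of the Lagrangian is equivalent to
\begin{align}
L=&\,\frac14\tr|\dot w-i\alpha w|^2+N_c\alpha-\frac14\sum_fm_f^2|w_f|^2\nonumber\\
&-\frac14\tr\Lambda(w^\dagger w-\rho^2)-\frac12\omega^2\rho^2+\frac{N_c^2}{10\rho^2}.
\end{align}
Indeed, eliminating $\alpha={\cal A}-N_c/\rho^2$ adds $-N_c^2/2\rho^2$ and restores (\ref{LAG}). In the gauge $\alpha=0$, each row of $w$ is a harmonic oscillator.

Take $\rho$ and $\Lambda={\rm diag}(\Lambda_+,\Lambda_-)$ constant, and let each flavor occupy a single column. We put $u$ in the column $+$, $d$ in the column $-$, and $s$ and $H$ in either one. Then $w^\dagger w$ is diagonal, and the oscillator equations are solved by
\begin{equation}
w_{f\pm}=\sqrt{\frac{2n_f}{\Omega_f}}\,e^{i\Omega_ft},\qquad\Omega_f=\sqrt{m_f^2+\Lambda_\pm}.
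\end{equation}
The flavor $f$ carries the charge $n_f$ and the spin $S_f^3=\pm n_f/2$. The $\alpha$ equation is $\sum_fn_f=N_c$. The remaining equations state that the energy
\begin{equation}
E=\sum_fn_f\Omega_f-\frac{\rho^2}4(\Lambda_++\Lambda_-)+\frac12\omega^2\rho^2-\frac{N_c^2}{10\rho^2}
\label{ECL}
\end{equation}
is stationary in $\Lambda_\pm$ and $\rho$.

We expand (\ref{ECL}) at large $N_c$, keeping $n_s$, $n_H$ and $n_u-n_d$ fixed. At a given $\rho$, let
\begin{equation}
B_\rho=\frac{N_c}{\rho^2},\quad\epsilon_f=\sqrt{m_f^2+B_\rho^2},\quad c_f=\frac{B_\rho}{\epsilon_f},
\end{equation}
and write $\Lambda_\pm=B_\rho^2+l_\pm$. The terms that depend on $l_\pm$ are
\begin{equation}
\frac{l_\pm Y_\pm}{2B_\rho}-\frac{N_cl_\pm^2}{16B_\rho^3},
\end{equation}
with
\begin{align}
Y_\pm&=\sum_{f\in\pm}c_fn_f-\frac{N_c}2\nonumber\\
&=\pm\sum_fc_fS_f^3-\frac12\sum_f(1-c_f)n_f .
\end{align}
Their stationary value is $B_\rho Y_\pm^2/N_c$. With $\rho^2=\rho_0^2e^{\tau}$, we obtain
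\begin{align}
E=&\,\frac45N_cB\cosh\tau+\sum_fn_f(\epsilon_f-B_\rho)\nonumber\\
&+\frac{B_\rho}{N_c}(Y_+^2+Y_-^2)+O(1/N_c^2).
\label{ETAU}
\end{align}
The slope of $\epsilon_f-B_\rho$ at $\tau=0$ is $Bg_f$, where
\begin{equation}
g_H=1-c_H,\qquad g_s=1-c_s+\frac{1-c_s^2}{4c_s}.
\end{equation}
Minimizing over $\tau$ therefore adds $-\frac{5B}{8N_c}(\sum_fg_fn_f)^2$.

\subsection{Mass formula}

After the rescaling $w\to\sqrt{N_c}\,w$, the Lagrangian is proportional to $N_c$, so $1/N_c$ plays the role of $\hbar$. The slow variable is the isospin rotor, whose spin $\vec S_l$ has $S_l=I$. The oscillators are $\rho$, $Z$, and the quark and anti-quark doublets (\ref{FREQ}) for $s$ and $H$.

At fixed $n_s,n_H\geq0$, the lowest level contains only quarks, with $S_f=n_f/2$. All other states with these charges lie higher by at least $2\omega$, since $2\epsilon_f\geq2B>2\omega$. Degenerate perturbation theory thus has no small denominators, whatever the masses.

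At order $1/N_c$, the Hamiltonian on this level is a rotational scalar of degree at most two in $n_f$, $\vec S_f$ and $\vec S_l$. Its part of degree two is classical, and consists of the terms $n_fn_g$, $\vec S_l^{\,2}$, $\vec S_l\cdot\vec S_f$ and $\vec S_s\cdot\vec S_H$. The parallel and anti-parallel orbits above determine all their coefficients. From (\ref{ETAU}),
\begin{align}
M=&\,M_*+\sum_{f=s,H}n_f(\epsilon_f-B)\nonumber\\
&+\frac\delta3\left(\vec S_l+c_s\vec S_s+c_H\vec S_H\right)^2\nonumber\\
&+\frac\delta{12}\Big(\sum_f(1-c_f)n_f\Big)^2-\frac{5\delta}{48}\Big(\sum_fg_fn_f\Big)^2,
\label{MASS2}
\end{align}
where $\delta=M_\Delta-M_N=6B/N_c$, and at $\rho=\rho_0$
\begin{equation}
\epsilon_f=\sqrt{m_f^2+\tfrac5{24}M_{KK}^2},\qquad c_f=\frac B{\epsilon_f}.
\label{CF}
\end{equation}
The corrections are $O(1/N_c^2)$, apart from spin independent terms of order $1/N_c$ that are constant or linear in $n_f$. Operator ordering affects only the latter.

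The second line of (\ref{MASS2}) couples two spins with a strength proportional to $1/\epsilon_f\epsilon_g$. This is the quark model interaction~\cite{DGG}, with the constituent masses (\ref{CF}). In particular, the strange-heavy coupling factorizes as $c_sc_H$ with all quartic terms included.

There are two checks. For one massive flavor at frozen size, (\ref{MASS2}) has the form $\vec S_l^{\,2}+2c\,\vec S_l\cdot\vec S_f+\bar c\,\vec S_f^{\,2}$ with $\bar c=c^2+(1-c)^2$. This agrees with~\cite{WK} when the two moments of inertia are in the ratio $2:1$, as they are for the instanton. Also, for $n_s=0$ and large $m_H$, (\ref{ECL}) at fixed $\rho$ contains $(n_u^2+n_d^2)/\rho^2+2qn_u^2/m_H\rho^4$, with $H$ in the column $+$. This reproduces (\ref{NU}) and (\ref{C}) for large quantum numbers.

\subsection{Single-heavy baryon spectrum}

The ratios of the spin splittings in (\ref{MASS2}) do not depend on $N_c$ or $\lambda$. For instance,
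\begin{equation}
\frac{\Sigma_Q^*-\Sigma_Q}{\Delta-N}=\left(1+\frac{24m_H^2}{5M_{KK}^2}\right)^{-1/2}.
\label{RATIO}
\end{equation}
The rho meson mass fixes $M_{KK}=949$ MeV~\cite{SS}, so that $B=433.2$ MeV. With $m_H=1870$ and 5279 MeV as in~\cite{LZ3}, (\ref{RATIO}) gives 0.226 for charm and 0.082 for bottom. The measured values are 0.220 and 0.066. No baryon mass enters this prediction.

The $1/N_c$ corrections need not be small at $N_c=3$. The leading value $\delta=2B$ is three times the measured one. The fixed $N_c$ formula (\ref{MASS1}), with a massless strange quark, gives $\delta\approx390$ MeV and 0.35 for the charm ratio. The close agreement of (\ref{RATIO}) with the data is therefore better than the expansion guarantees.

For the spectrum we take $\delta=293$ MeV and $M_*=865.75$ MeV from the $N$ and $\Delta$ masses. We fix the three flavor masses from $\Lambda$, $\Lambda_c$ and $\Lambda_b$, which gives
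\begin{align}
(\epsilon_s,\epsilon_c,\epsilon_b)&=(658.0,\ 1853.5,\ 5191.6)\ {\rm MeV},\nonumber\\
(c_s,c_c,c_b)&=(0.658,\ 0.234,\ 0.0834).
\end{align}
These correspond to $m_S=0.495$ GeV and $m_H=1.80,\ 5.17$ GeV, all within 4\% of the $K$, $D$ and $B$ masses. The other masses follow from (\ref{MASS2}). The $\Xi_Q$-$\Xi_Q'$ mixing shifts them by less than 1 MeV. Measured isospin averages~\cite{PDG} are shown in bold.

\subsubsection{Hyperon masses {\rm[MeV]}}
\begin{align}
\Sigma,\ \Sigma^*&=1182,\ 1375&&{\bf[1193,\ 1385]}\nonumber\\
\Xi,\ \Xi^*&=1318,\ 1511&&{\bf[1318,\ 1533]}\nonumber\\
\Omega&=1639&&{\bf[1672]}
\end{align}

\subsubsection{Charm baryon masses {\rm[MeV]}}
\begin{align}
\Sigma_c,\ \Sigma_c^*&=2436,\ 2505&&{\bf[2453,\ 2518]}\nonumber\\
\Xi_c&=2500&&{\bf[2469]}\nonumber\\
\Xi_c',\ \Xi_c^*&=2591,\ 2648&&{\bf[2578,\ 2646]}\nonumber\\
\Omega_c,\ \Omega_c^*&=2738,\ 2783&&{\bf[2695,\ 2766]}
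\end{align}

\subsubsection{Bottom baryon masses {\rm[MeV]}}
\begin{align}
\Sigma_b,\ \Sigma_b^*&=5799,\ 5823&&{\bf[5813,\ 5833]}\nonumber\\
\Xi_b&=5830&&{\bf[5794]}\nonumber\\
\Xi_b',\ \Xi_b^*&=5946,\ 5966&&{\bf[5935,\ 5954]}\nonumber\\
\Omega_b,\ \Omega_b^*&=6085,\ 6101&&{\bf[6046,\ -]}
\end{align}

The rms deviation of the thirteen measured charm and bottom masses is 23 MeV, against 144 MeV for the same states in~\cite{LZ3}. For the four $\Sigma_Q^{(*)}$ it is 14 MeV, against 123 MeV in~\cite{LNZ}. Part of the gain is due to the inputs. We use six, including $\delta$ and the two $\Lambda_Q$ masses, while~\cite{LZ3} uses five and no heavy baryon.

The splittings $\Sigma_Q^*-\Sigma_Q$ are 68 and 24 MeV for charm and bottom. They are 39 and 16 MeV in~\cite{LNZ}, and 65 and 19 MeV in experiment. The poorest hyperfine splitting is $\Omega_c^*-\Omega_c$, which is 45 MeV against the measured 71 MeV.

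\subsection{Double-heavy baryon spectrum}

For $n_H=2$, (\ref{MASS2}) gives
\begin{align}
\Xi_{QQ}^*-\Xi_{QQ}&=\Sigma_Q^*-\Sigma_Q=c_H\delta,\nonumber\\
\Omega_{QQ}^*-\Omega_{QQ}&=\Omega_Q^*-\Omega_Q=c_sc_H\delta,
\end{align}
for all values of the masses. These splittings are 68 and 45 MeV for $cc$, and 24 and 16 MeV for $bb$. The absolute masses are less reliable. We find $\Xi_{cc}=3730$ MeV and $\Omega_{cc}=3896$ MeV, and the first is already 110 MeV above the measured value.

\section{Conclusions}

At strong coupling, a heavy meson bound to the holographic baryon is a rotation of the instanton into the heavy flavor. The identity (\ref{BPS}) gives the energy of a finite rotation exactly, and leads to the Lagrangian (\ref{LAG}) for any $m_H$ and any number of light flavors. It replaces the expansions of~\cite{LZ3,LNZ,LNZH} in this limit.

At fixed $N_c$ we have obtained the three-flavor spectrum through order $1/m_H$ in closed form. The binding coefficients, the spin content of the $QQ$ baryons and the parity of the lowest penta-quarks all differ from the earlier results. At large $N_c$ we have summed the strange and heavy masses to all orders. The outcome is the spin interaction of the quark model, with constituent masses tied to the Kaluza-Klein scale.

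These results concern the action (\ref{ACTION}), which assumes that the instanton is small compared with $1/m_H$. At physical couplings this is an extrapolation, as is $N_c=3$. If the scalar that separates the branes is allowed to fluctuate, (\ref{POT}) is replaced by the dyonic instanton potential~\cite{LT}, which differs from it at order $|\chi|^4$. This would change $\nu$ and $C$ in (\ref{MASS1}), and with them the penta-quark masses. In (\ref{MASS2}) it would change only the spin independent terms, so (\ref{RATIO}) would still hold.

\section{Appendix}

\subsection{The angular operator}

Let $c=\cos\theta$ and $s=\sin\theta$. Flavor and spin rotations bring any $u$ to $(e_{1'},e_2)$, where $e_{1'}=ce_1+se_H$. We complete the basis with $e_{H'}=-se_1+ce_H$ and the $k$ remaining light directions $e_p$.

Consider first the flavor generators $E_{ab}$ as classical momenta. Their block along $u$ is $\frac12N_c+\vec J\cdot\vec\tau$, and their block orthogonal to $u$ vanishes. $T$ is the squared norm of the off-diagonal block. The block along $e_1,e_2$ is $\frac12(N_c-q)+\vec j\cdot\vec\tau$, so $E_{11}=\ell$, while $E_{HH}=q$. The change of basis gives $E_{1'1'}=\ell+q$, which is $J_3=j_3+q/2$, and
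\begin{align}
E_{1p}&=cE_{1'p},\qquad E_{21}=cE_{21'}-sE_{2H'},\nonumber\\
q&=s^2(\ell+q)+2sc\,{\rm Re}\,E_{1'H'}.
\end{align}
With $p_\theta^2=4({\rm Im}\,E_{1'H'})^2$, it follows that
\begin{align}
T=&\,\frac{p_\theta^2}4+\frac{(q\cot\theta-\ell\tan\theta)^2}4+\frac{|c\vec J_\perp-\vec j_\perp|^2}{s^2}\nonumber\\
&+\sum_p\left(|E_{2p}|^2+\frac{|E_{1p}|^2}{c^2}\right).
\end{align}

The surfaces of constant $\theta$ are orbits of a compact group, with volume proportional to $W$. The Laplacian is therefore obtained by setting $p_\theta^2\to-W^{-1}\partial_\theta W\partial_\theta$ and symmetrizing the generators. The wavefunction is invariant under the $U(k)$ that acts on the $e_p$. In a two-row representation, the invariant states form the spin $j$ multiplet made of the flavors 1 and 2 alone. On these states
\begin{equation}
\tfrac12\sum_p\{E_{ip},E_{pi}\}=\tfrac k2E_{ii},\qquad i=1,2,
\end{equation}
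which gives (\ref{T}). The product $2\vec J_\perp\cdot\vec j_\perp$ connects $j_3$ and $j_3+1$, with the matrix element
\begin{equation}
\sqrt{(j-j_3)(j+j_3+1)(J-J_3)(J+J_3+1)} .
\end{equation}

As a check, $\psi=s^qc^\ell$ solves $8T\psi=4N_c(k+1)\psi$, both for $j=0$, $J=q/2$ and for $q=0$, $J=j$. This is the value required by the Casimir of the two-row $U(N_f)$ multiplets at $m_H=0$.

\subsection{The $1/m_H$ expansion}

The heavy spin $\vec S=\vec J-\vec j$ couples $J$ to the dual of $j$, and has $S_3=q/2$. We use the identity
\begin{equation}
\frac{|c\vec J_\perp-\vec j_\perp|^2}{s^2}=\frac{c\,S_\perp^2}{s^2}+\frac{j_\perp^2-cJ_\perp^2}{1+c},
\end{equation}
and remove a factor $\rho^{-2k-3}W^{-1/2}$ from $\psi$. In the coordinates $r+iy=\rho\,e^{i\theta/\sqrt2}$, (\ref{HAM}) becomes exactly
\begin{equation}
2H=-\partial_r^2-\partial_y^2+\frac{V}{\rho^2}+\omega^2\rho^2+\frac12m_H^2\rho^2s^2,
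\end{equation}
with $K$ as in (\ref{K}) and
\begin{align}
V=&\,K+\frac{\frac32+8c\,\vec S^2}{s^2}-\frac1{2c^2}+2(\ell+k)^2\tan^2\theta\nonumber\\
&+(4j_\perp^2+4J_\perp^2+q^2)\tan^2\frac\theta2 .
\end{align}

Let $\gamma=4\sigma+\frac34$ and $b=\frac12(N_c-q)+k$. For small $\theta$,
\begin{align}
V=&\,\frac{2\gamma}{\theta^2}+K-\frac43\sigma+G\theta^2+\dots,\nonumber\\
G=&-\tfrac25-\tfrac7{15}\sigma+2b^2+(4b-q)j_3\nonumber\\
&+j(j+1)+J(J+1).
\end{align}
We also need
\begin{align}
\frac12\rho^2s^2&=y^2-\frac{y^4}{3r^2}+\frac{11y^6}{45r^4}+\dots,\nonumber\\
\frac2{\rho^2\theta^2}&=\frac1{y^2}-\frac1{3r^2}+\frac{4y^2}{15r^4}+\dots
\end{align}
In terms of $\zeta=m_Hy^2$, we find $2H=h_y+h_0+h_1/m_H+\dots$, where
\begin{align}
h_y&=-\partial_y^2+\frac\gamma{y^2}+m_H^2y^2,\nonumber\\
h_0&=-\partial_r^2+\omega^2r^2+\frac{K-\frac14-\frac83\sigma-\frac13\zeta^2}{r^2},\nonumber\\
h_1&=\omega^2\zeta+\frac{\frac{11}{45}\zeta^3+(2G-K+\frac15+\frac{12}5\sigma)\zeta}{r^4}.
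\end{align}

The eigenvalues of $h_y$ are $2m_Hd$, with $d=2S+2,\,2S+4,\dots$. In its Laguerre eigenbasis $\zeta$ is tridiagonal, with
\begin{equation}
\zeta_{dd}=d,\qquad|\zeta_{d,d\pm2}|^2=\tfrac14(d^2\pm2d-4\sigma).
\end{equation}
Matrix multiplication then gives
\begin{align}
&\langle\zeta^2\rangle=\tfrac32d^2-2\sigma,\qquad
\langle\zeta^3\rangle=d\left(\tfrac52d^2-6\sigma+2\right),\nonumber\\
&\sum_{d'\neq d}\frac{|(\zeta^2)_{d'd}|^2}{2(d'-d)}=\frac d8\left(17d^2-36\sigma+10\right).
\end{align}
The average of $h_0$ is a radial oscillator with the barrier $(\nu^2-\frac14)/r^2$, where $\nu$ is given by (\ref{NU}). Its eigenvalues are $2\omega(2n_\rho+\nu+1)$.

At order $1/m_H$, we add the average of $h_1$ to the second order shift from $-\zeta^2/3r^2$. The sum is $d(\omega^2+C/r^4)/m_H$, with
\begin{align}
C=&\,\tfrac{11}{45}\left(\tfrac52d^2-6\sigma+2\right)-\tfrac1{72}\left(17d^2-36\sigma+10\right)\nonumber\\
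&+2\langle G\rangle-K+\tfrac15+\tfrac{12}5\sigma .
\end{align}
The projection theorem gives $\langle j_3\rangle=q\,\vec j\cdot\vec S/2\sigma$, and this expression reduces to (\ref{C}). The elements of $j_3$ that change $S$ connect levels that are already split at order $m_H^0$, and contribute only at order $1/m_H^2$. Finally, for $\nu>1$,
\begin{equation}
\left\langle\frac1{r^4}\right\rangle=\omega^2\,\frac{\nu+2n_\rho+1}{\nu(\nu^2-1)},
\end{equation}
which completes the derivation of (\ref{MASS1}).

\end{document}
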